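\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Dsl}{D\!\!\!\!/\,}
\begin{document}

\begin{center}
{\large\bf Planck Scale in a Flat Vacuum of Asymptotically Free\\
Gravity in Weyl Geometry}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a quadratic gravity in Weyl's conformal geometry in which the
Planck mass is generated radiatively in a flat, Lorentz-invariant vacuum, while
all coupling constants are asymptotically free at one loop. The vacuum is the
absolute minimum of the leading-logarithmic effective potential. It is located by
a gauge-independent sum rule for the masses, which we obtain for any value of the
curvature. The model contains $N$ Dirac fields with second-order kinetic terms,
which bring in massive ghosts, and such a vacuum is compatible with asymptotic
freedom if and only if $N\geq5$. The cosmological constant is set to zero, or to
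a small value, by one tuning. Without the spinors there is no flat vacuum: the
minimum found by Oda does not solve the field equations, and the only de Sitter
solution is a maximum of the effective action.
\end{abstract}

\section{Introduction}

A theory which explains the Planck scale should not contain it from the outset.
It is then natural to start from an action with only dimensionless couplings and
let a mass arise by dimensional transmutation \cite{CW}. For the explanation to be
complete, the theory should need no ultraviolet cutoff, since a cutoff is another
unexplained scale. Its vacuum should also be nearly flat, as our universe is.

Weyl's conformal geometry \cite{Weyl} is an attractive setting for this program,
because a gauge symmetry forbids dimensional constants. Its quadratic gravity
reduces classically to Einstein gravity with a massive vector field \cite{Gh1},
but the Planck mass is then a free constant. Oda \cite{Oda} proposed to fix it by
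the Coleman-Weinberg mechanism.\footnote{An earlier use of this mechanism with a
Weyl gauge field and a complex dilaton is found in Ref.~\cite{Ohanian}.} He
calculated the one-loop potential in a particular gauge on a flat background and
found a minimum of negative energy. He noted that the flat background seems to
require a Lorentz-violating value of the Weyl gauge field, and suggested that the
theory might be asymptotically free.

The last point was recently examined by Buccio, Chicconi, Parente and Zanusso
\cite{BCPZ}. They found that the coupling of the squared scalar curvature obstructs
asymptotic freedom, both in the pure theory and with ordinary matter, and that
four-derivative scalars can remove the obstruction. Their result concerns the
ultraviolet flow, the Planck mass being introduced through the classical
mechanism of Ref.~\cite{Gh1}.

In the Riemann geometry, a flat vacuum and asymptotic freedom have been obtained
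separately. Salvio and Strumia \cite{SS1,Salvio} generate the Planck mass in a
flat vacuum, but their $R^2$ coupling is not asymptotically free. Einhorn and
Jones \cite{EJ1,EJ2} combine dimensional transmutation with asymptotic freedom,
but in a de Sitter vacuum whose curvature is set by the same scale as the Planck
mass. Moreover, with ordinary matter, asymptotic freedom in that geometry requires
the sign of $R^2$ for which the scalar graviton is a tachyon \cite{SS2}.

In this article we construct a theory with the following four properties, which to
our knowledge have not been realized together in either geometry:

\begin{description}
\item[(1)] The classical action has the Weyl gauge symmetry, and the Weyl gauge
coupling is nonzero.

\item[(2)] The Planck mass arises by dimensional transmutation. The vacuum solves
the equations of both the scalar field and the metric, and the condition which
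determines it is gauge independent.

\item[(3)] The vacuum is Minkowski space with a vanishing Weyl gauge field. It is
the absolute minimum of the effective potential in the whole range of weak
coupling, and the massive fields of spin $2$, $1$ and $\frac12$ have real masses.

\item[(4)] Every coupling is asymptotically free, and the ratios of couplings
approach a fixed point which is attractive in all directions.
\end{description}

We use the one-loop renormalization group (RG) equations and the
leading-logarithmic effective action which they determine. As in Ref.~\cite{Oda},
the renormalization mass is a constant, so that the Weyl symmetry is broken by the
anomaly. All our claims refer to this approximation and prescription. Following the
lesson of Ref.~\cite{BCPZ}, we include matter with a higher-derivative kinetic
term. We take it to be spinorial, because a flat vacuum needs a negative
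contribution to the supertrace of the fourth power of the masses. The same fields
then serve both purposes.

Section 2 explains the condition which a vacuum must satisfy and why the minimum
of Ref.~\cite{Oda} fails it. Section 3 collects what we need from the Weyl
geometry. Section 4 presents the action and its RG equations. In Section 5 we
derive the vacuum equation and prove the properties (2)--(4). Section 6 contains
the conclusions. Appendix A checks the vacuum equation by a direct calculation of
determinants, and Appendix B proves the bound $N\geq5$.

\section{Vacuum condition in scale-invariant gravity}

Let us take a constant scalar field $\phi$ with the Lagrangian density
\begin{equation}
{\cal L}=\sqrt{-g}\left[\frac1{12}\phi^2R-V(\phi)\right].
\end{equation}
Our signature is $(-,+,+,+)$, and $R>0$ in de Sitter space. The scalar equation
and the trace of the metric equation are, respectively,
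\begin{equation}
\frac16\phi R=\frac{dV}{d\phi},\qquad \frac16\phi^2R=4V .
\end{equation}
Eliminating $R$ gives
\begin{equation}
\phi\frac{dV}{d\phi}-4V=0 .
\label{toy}
\end{equation}
Thus the function which must be stationary is $V/\phi^4$, the potential in the
Einstein frame \cite{SS1,Salvio}. A minimum of $V$ is a solution only if $V$
vanishes there.

The potential of Ref.~\cite{Oda} is
\begin{equation}
V=\frac{\lambda_\phi}{4!}\phi^4+\frac{\xi^4\phi^4}{1152\pi^2}
\left(\log\frac{\phi^2}{\mu^2}-\frac{25}6\right),\qquad
\lambda_\phi=\frac{11}{144\pi^2}\xi^4,
\label{OdaV}
\end{equation}
where $\xi$ is the coupling of the squared conformal tensor. The left-hand side of
Eq.~(\ref{toy}) equals $\xi^4\phi^4/(576\pi^2)$ and has no zero at $\phi\neq0$.
The one-loop correction to the coefficient of $R$ changes it only at order $\xi^6$
near the minimum. This minimum is therefore not a solution. We need a theory in
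which the coefficient of the logarithm can itself pass through zero.

\section{Weyl geometry and spinors}

The Weyl transformation acts on the metric, the Weyl gauge field and a field $X$
of weight $w$ as
\begin{equation}
g_{\mu\nu}\to e^{2\Lambda}g_{\mu\nu},\qquad
S_\mu\to S_\mu-\frac1f\partial_\mu\Lambda,\qquad X\to e^{w\Lambda}X,
\label{WT}
\end{equation}
where $f$ is the gauge coupling. The scalar curvature of the Weyl connection,
\begin{equation}
\tilde R=R-6f\nabla_\mu S^\mu-6f^2S_\mu S^\mu,
\label{Rt}
\end{equation}
has weight $-2$. Here $\nabla_\mu$ and $R$ belong to the Levi-Civita connection.
Up to total derivatives, the parity-even invariants quadratic in the curvature are
$\tilde R^2$, the square $C^2$ of the Riemannian conformal tensor, and the square
of $F_{\mu\nu}=\partial_\mu S_\nu-\partial_\nu S_\mu$.

The Riemannian Dirac operator maps spinors of weight $-\frac32$ to spinors of
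weight $-\frac52$. Hence, for a Dirac spinor $\psi$ of any weight $w$,
\begin{equation}
\Dsl\psi\equiv\gamma^\mu\left[\nabla_\mu+\left(w+\tfrac32\right)fS_\mu\right]\psi
\end{equation}
is covariant and has weight $w-1$. An ordinary fermion has $w=-\frac32$ and does
not couple to $S_\mu$. Since a Dirac field is complex, $w$ may be complex as well.
Its imaginary part means that a change of scale is accompanied by a phase rotation,
and $\bar\psi$ then has weight $w^*$.

\section{Quadratic gravity with second-order spinors}

We introduce $N$ pairs of Dirac spinors $\psi_i$ and $\chi_i$ with weights
$-1+i\kappa$ and $-2+i\kappa$, where $\kappa$ is real, and an auxiliary scalar
$\phi$ of weight $-1$. With the flavor sum understood, our Lagrangian density is
\begin{align}
\frac{{\cal L}}{\sqrt{-g}}={}&-\frac1{2\xi^2}C^2-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac1{12}\phi^2\tilde R-\frac\lambda4\phi^4\nonumber\\
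&-\bar\chi\Dsl\psi-\bar\psi\Dsl\chi-\bar\chi\chi-\frac h2\phi^2\bar\psi\psi .
\label{L}
\end{align}
The action is real and is invariant under (\ref{WT}), parity and a global $U(N)$.
Its four couplings $\xi^2$, $f^2$, $h$ and $\lambda$ are dimensionless, and we take
the first three to be positive.

For $N=0$, eliminating $\phi$ gives the term $\tilde R^2/(144\lambda)$. The model
of Ref.~\cite{Oda} is the case $N=0$, $f^2=\xi^2/12$, with $\lambda_\phi=6\lambda$.
We keep $\phi$ because the form (\ref{L}) is regular at $\lambda=0$. The field
$\chi$ is also auxiliary: substituting $\chi=-\Dsl\psi$ leaves a second-order
kinetic term for $\psi$.

For constant $\phi$, the reduced Planck mass and the masses of the spin-2 ghost,
the Weyl gauge field and the spinors are
\begin{equation}
M_{Pl}^2=\frac{\phi^2}6,\qquad m_2^2=\frac{\xi^2\phi^2}{12},\qquad
m_S^2=f^2\phi^2,\qquad m_F^2=\frac{h\phi^2}2 .
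\label{masses}
\end{equation}
Each pair $(\psi_i,\chi_i)$ describes two Dirac particles of mass $m_F$. One of
them has negative norm, like the massive graviton \cite{Stelle}.

To find the RG equations, we rewrite (\ref{L}) as conformal gravity coupled to a
theory whose counterterms are known. Salvio and Strumia \cite{SS2} showed that the
Riemannian $R^2$ term is equivalent to an $SO(1,1)$ doublet of conformal scalars.
We now show that the Weyl geometry corresponds to gauging this $SO(1,1)$. Consider
two real scalars $u,v$ and
\begin{align}
\frac{{\cal L}'}{\sqrt{-g}}={}&-\frac1{2\xi^2}C^2-\frac14F_{\mu\nu}F^{\mu\nu}
+(\partial_\mu+fS_\mu)u\,(\partial^\mu-fS^\mu)v+\frac16uvR-\lambda(uv)^2
\nonumber\\
&-\bar\chi\Dsl\psi-\bar\psi\Dsl\chi-u\bar\chi\chi-hv\bar\psi\psi ,
\label{L2}
\end{align}
with the same operators $\Dsl$ as before. This action has two local symmetries. The
first is the ordinary conformal symmetry, under which $S_\mu$ is inert, the scalars
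have weight $-1$ and the spinors have weight $-\frac32$. The second leaves the
metric fixed, shifts $S_\mu$ by $-\partial_\mu\alpha/f$, and multiplies each field
by $e^{Q\alpha}$, where
\begin{equation}
Q_u=1,\qquad Q_v=-1,\qquad Q_\psi=\tfrac12+i\kappa,\qquad
Q_\chi=-\tfrac12+i\kappa .
\end{equation}
We use the second symmetry to set $u=1$. This gauge condition is algebraic and has
no propagating ghosts. Writing $v=\phi^2/2$, the scalar kinetic and curvature terms
become
\begin{equation}
f\phi S^\mu\partial_\mu\phi-\frac12f^2\phi^2S_\mu S^\mu+\frac1{12}\phi^2R,
\end{equation}
which is $\phi^2\tilde R/12$ up to a total derivative. Thus (\ref{L2}) reduces to
(\ref{L}), and the residual symmetry $\alpha=\Lambda$ is the Weyl transformation
(\ref{WT}).

Next let us compare (\ref{L2}) with conformal gravity coupled to ordinary
electrodynamics, $D_\mu=\nabla_\mu-ieQS_\mu$. Take a conformal scalar $\Phi$ of unit
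charge, $N$ pairs of Dirac fields $\Psi_1,\Psi_2$ of charges $Q_1$ and $Q_2=Q_1-1$,
and the interactions
\begin{equation}
-\lambda(\Phi^*\Phi)^2-y\,\Phi\bar\Psi_1\Psi_2-\bar y\,\Phi^*\bar\Psi_2\Psi_1 .
\end{equation}
This theory is vector-like, and its symmetries allow no other dimensionless matter
coupling.

We use the following known one-loop result, in which a prime denotes
$16\pi^2\,d/d\log\mu$ (Ref.~\cite{SS2}, Section 3). When conformal gravity is
coupled conformally to $N_V$ vectors, $N_f$ two-component fermions and $N_s$ real
scalars $\phi_a$,
\begin{equation}
(\xi^2)'=-\left(\frac{199}{15}+\frac{N_V}5+\frac{N_f}{20}+\frac{N_s}{60}\right)\xi^4 .
\end{equation}
Gravity leaves the running of the gauge couplings unchanged, adds
$\frac{15}8\xi^2y$ to that of each Yukawa coupling $y$, and adds
$5\xi^2V+\frac5{288}\xi^4(\phi_a\phi_a)^2$ to that of the quartic potential $V$.
Here $(N_V,N_f,N_s)=(1,4N,2)$. Including the standard flat-space terms \cite{MV},
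we have
\begin{align}
(e^2)'&=\tfrac23\left[1+4N(Q_1^2+Q_2^2)\right]e^4,\nonumber\\
(y\bar y)'&=y\bar y\left[(4N+2)y\bar y-6(Q_1^2+Q_2^2)e^2+\tfrac{15}4\xi^2\right],
\label{QED}\\
\lambda'&=20\lambda^2+(8Ny\bar y-12e^2+5\xi^2)\lambda+6e^4-4N(y\bar y)^2
+\tfrac5{72}\xi^4 .\nonumber
\end{align}

In the Feynman rules, a field and its conjugate are independent variables. The
one-loop counterterms are polynomials in $e$, $Q_1$, $y$ and $\bar y$, so
Eq.~(\ref{QED}) remains valid for independent complex values of these parameters.
The substitution
\begin{gather}
\Phi=u,\quad\Phi^*=-v,\quad\Psi_1=\psi,\quad\bar\Psi_1=\bar\chi,\quad
\Psi_2=\chi,\quad\bar\Psi_2=\bar\psi,\nonumber\\
e=if,\qquad Q_1=\tfrac12+i\kappa,\qquad y=1,\qquad\bar y=-h
\end{gather}
turns the Lagrangian into (\ref{L2}), term by term. Only the product $y\bar y$
matters, since the rescaling $\psi\to t\psi$, $\chi\to\chi/t$ restores $y=1$. With
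the abbreviations
\begin{equation}
n=4N,\qquad s=1-4\kappa^2,\qquad b=\frac{27}2+\frac n{20},\qquad c=\frac{2+ns}3,
\end{equation}
we have $Q_1^2+Q_2^2=s/2$, and the RG equations of (\ref{L}) are
\begin{align}
(\xi^2)'&=-b\,\xi^4,\qquad (f^2)'=-c\,f^4,\nonumber\\
h'&=h\left[-(n+2)h+3sf^2+\tfrac{15}4\xi^2\right],\label{RG}\\
\lambda'&=20\lambda^2+(12f^2+5\xi^2-2nh)\lambda+6f^4+\tfrac5{72}\xi^4-nh^2 .
\nonumber
\end{align}
The parameter $\kappa$ is a charge and does not run.

For $N=0$ and $f=0$, the equation for $24\lambda$ is the known one for the $R^2$
coupling in the Riemann geometry (Ref.~\cite{SS2}, Eq.~(3)). For $N=0$,
Eq.~(\ref{RG}) also has the features reported in Ref.~\cite{BCPZ}. The coupling $f$
is asymptotically free and runs independently of the others. The ratios of
couplings have two complex fixed points, and two real ones with $f=0$ and
$\lambda<0$.

\section{Emergence of the Planck scale in a flat vacuum}

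We look for vacua with constant $\phi>0$, vanishing $S_\mu$ and spinors, and a
maximally symmetric metric with $R=12H^2$. The quantity $H^2$ may have either sign.
All the masses (\ref{masses}) are proportional to $\phi$, so the leading logarithms
are summed by evaluating the couplings at the scale $\phi$, that is, at
\begin{equation}
\tau=\frac1{16\pi^2}\log\frac\phi\mu .
\end{equation}
The prime is now $d/d\tau$. The gauge-dependent wave function factor can be absorbed
in $\phi$, and this changes $\tau$ only by a subleading term.

On a curved background the running coefficient of the Gauss-Bonnet density
$E=R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2=24H^4$ must be kept as well \cite{EJ1}.
Its anomaly coefficient $a$ is $\frac{87}{20}$ for conformal gravity,
$\frac{31}{180}$ for a vector, $\frac1{360}$ for a real scalar and $\frac{11}{360}$
for a Dirac field \cite{FT}. For the fields in (\ref{L2}) the sum is
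\begin{equation}
a=\frac{163}{36}+\frac{11N}{180}.
\end{equation}
The part of the effective Lagrangian which matters for our backgrounds is therefore
\begin{equation}
\frac{{\cal L}_{eff}}{\sqrt{-g}}=\frac1{12}\phi^2R-\frac14\lambda(\tau)\phi^4+a\tau E .
\label{Leff}
\end{equation}
For constant $\phi$ the last term does not enter the metric equation. The metric
and scalar equations read
\begin{equation}
2\phi^2H^2-\lambda\phi^4=0,\qquad
2\phi^2H^2-\lambda\phi^4-\frac{\lambda'\phi^4-96aH^4}{64\pi^2}=0,
\end{equation}
which are equivalent to
\begin{equation}
H^2=\frac12\lambda\phi^2,\qquad\lambda'=24a\lambda^2 .
\label{vac}
\end{equation}
By Eqs.~(\ref{masses}) and (\ref{RG}), the second condition is the sum rule
\begin{equation}
5m_2^4+3m_S^4-8Nm_F^4+4H^2\left(15m_2^2+3m_S^2-4Nm_F^2\right)
=\left(\frac{532}3+\frac{44N}{15}\right)H^4 .
\label{sum}
\end{equation}
In Appendix A we obtain the same equation from the one-loop determinants of the
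original action (\ref{L}) on a classical solution. Since that calculation is on
shell, it also shows that Eq.~(\ref{sum}) is gauge independent. For $H=0$,
Eq.~(\ref{vac}) becomes the familiar condition $\lambda=\lambda'=0$ for a flat
vacuum \cite{FKV,SS1}.

Let us first treat the pure theory, $N=0$. It has no flat vacuum, because
$5m_2^4+3m_S^4>0$. For $\lambda>0$, consider
\begin{equation}
P\equiv\frac{\lambda'}{\lambda^2}=20+\frac{12f^2+5\xi^2}\lambda
+\frac{6f^4+\frac5{72}\xi^4}{\lambda^2}.
\end{equation}
On every trajectory $\lambda\to+\infty$ at a finite $\tau$ (Appendix B). Since
$\lambda'>0$ whenever $\lambda\geq0$, the set where $\lambda>0$ is an interval. On
it $\lambda$ increases while $f$ and $\xi$ decrease, so $P$ decreases strictly and
tends to $20$ at the upper end. At the lower end $P\to\infty$, because either
$\lambda\to0$ or one of $f,\xi$ diverges. As $24a=\frac{326}3>20$, each trajectory
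has exactly one de Sitter solution.

On the sphere, of volume $8\pi^2/(3H^4)$, the Euclidean action after elimination of
$H$ is $\Gamma=-8\pi^2/(3\lambda)-64\pi^2a\tau$. Thus
$\Gamma'=\frac{8\pi^2}3(P-24a)$, and the solution is a maximum. If $f^2=\xi^2/12$
at the vacuum scale, as in Ref.~\cite{Oda}, Eq.~(\ref{sum}) gives
\begin{equation}
\lambda_\phi=\frac{27\pm\sqrt{1527}}{133}\,\xi^2
\end{equation}
in place of the relation in (\ref{OdaV}), the lower sign describing anti-de Sitter
space. In both cases $|H|$ is comparable to $m_S$, so the Weyl gauge field does not
decouple at distances below the curvature radius.

We now turn to $N>0$ and $0<s\leq1$. Define
\begin{equation}
r=\frac{\xi^2}{f^2},\qquad z=\frac h{f^2},\qquad\ell=\frac\lambda{f^2},\qquad
d\eta=f^2d\tau,
\end{equation}
with $\eta=0$ at $\tau=0$. A subscript $0$ denotes a value at this point. Since
$f^2=f_0^2/(1+cf_0^2\tau)$, we have $\eta\to\infty$ as $\tau\to\infty$. With a dot
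for $d/d\eta$, Eq.~(\ref{RG}) takes the triangular form
\begin{equation}
\dot r=r(c-br),\qquad\dot z=(n+2)z\,[Z(r)-z],\qquad
\dot\ell=20\ell^2-G(r,z)\,\ell+B(r,z),
\label{flow}
\end{equation}
where
\begin{gather}
Z(r)=\frac{c+3s+\frac{15}4r}{n+2},\qquad G(r,z)=2nz-12-c-5r,\nonumber\\
B(r,z)=6+\frac5{72}r^2-nz^2 .
\end{gather}
We put $r_*=c/b$, $z_*=Z(r_*)$, $G_*=G(r_*,z_*)$ and $B_*=B(r_*,z_*)$.

Our main result is the following. Suppose that $0<r_0\leq r_*$ satisfies
\begin{equation}
B(r_0,z_*)>0,\qquad\bar G>0,\qquad\bar G^2>80\bar B,
\label{cond}
\end{equation}
where $\bar G=G(r_*,Z(r_0))$ and $\bar B=B(r_*,Z(r_0))$. For any $f_0>0$, take the
trajectory with
\begin{equation}
r(0)=r_0,\qquad z(0)=z_0\equiv\sqrt{\frac1n\left(6+\frac5{72}r_0^2\right)},
\qquad\ell(0)=0 .
\label{data}
\end{equation}
Then:
\begin{description}
\item[(a)] $\lambda(0)=\lambda'(0)=0$ and $\lambda''(0)>0$. Moreover,
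$\lambda(\tau)>0$ at every other $\tau$, of either sign, at which the trajectory
exists.

\item[(b)] The trajectory exists for all $\tau\geq0$. The ratios $(r,z,\ell)$ stay
bounded there and converge to a fixed point $(r_*,z_*,\ell_*)$ which has positive
entries and is attractive in all directions. In particular, all four couplings
vanish like $1/\tau$.

\item[(c)] For every $N\geq5$, the conditions (\ref{cond}) hold on a nonempty open
set of $(\kappa,r_0)$. For $N\leq4$ no trajectory with $f^2,\xi^2>0$ and $h\geq0$ is
asymptotically free, whatever the value of $\kappa$.
\end{description}

To prove (a), note that $r$ is nondecreasing and never exceeds $r_*$. We have
$B(r_0,z_0)=0$, so the first condition in (\ref{cond}) says that
$z_0>z_*\geq Z(r)$. Hence $\dot z<0$ whenever $z\geq z_0$. It follows that $z<z_0$
for $\eta>0$ and $z>z_0$ for $\eta<0$. The function $B$ increases with $r$ and
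decreases with $z$. Along the trajectory it therefore has the sign of $\eta$, and
$\dot B(0)>0$. The last equation in (\ref{flow}) can be written as
\begin{equation}
\ell(\eta)=\int_0^\eta d\eta_1\,B(\eta_1)
\exp\int_{\eta_1}^\eta d\eta_2\left[20\ell(\eta_2)-G(\eta_2)\right],
\end{equation}
which is positive for both signs of $\eta$. Finally $\ell(0)=\dot\ell(0)=0$, and so
$\lambda''(0)=f_0^6\dot B(0)>0$.

To prove (b), let $\eta\geq0$. Then $r_0\leq r\leq r_*$, and $\dot z>0$ whenever
$0<z<Z(r_0)$. Hence $Z(r_0)\leq z\leq z_0$, which gives $G\geq\bar G$ and
$B\leq\bar B$. Since $\ell\geq0$,
\begin{equation}
\dot\ell\leq20\ell^2-\bar G\ell+\bar B .
\end{equation}
At $\ell=\bar G/40$ the right-hand side equals $\bar B-\bar G^2/80<0$. Thus $\ell$
remains in $[0,\bar G/40)$, and the solution exists for all $\eta\geq0$.

The first two equations in (\ref{flow}) are linear in $1/r$ and $1/z$, and they give
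$r\to r_*$ and $z\to z_*$. The right-hand side of the third then converges,
uniformly on $[0,\bar G/40]$, to $20\ell^2-G_*\ell+B_*$. This polynomial is positive
at $0$, because $B_*\geq B(r_0,z_*)>0$, and it is negative at $\bar G/40$. It
changes sign only once in between, at
\begin{equation}
\ell_*=\frac{G_*-\sqrt{G_*^2-80B_*}}{40}>0,
\end{equation}
so $\ell\to\ell_*$. The eigenvalues of the linearized flow at the fixed point are
$-c$, $-(n+2)z_*$ and $-\sqrt{G_*^2-80B_*}$, all of which are negative. This proves
(b). The proof of (c) is given in Appendix B.

As an example, take $N=100$ and $s=\frac14$. Then $b=\frac{67}2$, $c=34$,
$r_*=\frac{68}{67}$, $Z(0)>0.0864$ and $z_*<0.096$. For every $r_0$ in $(0,r_*]$,
\begin{equation}
B(r_0,z_*)>2.3,\qquad\bar G>18,\qquad80\bar B<248<18^2,
\end{equation}
so (\ref{cond}) holds. Any mass ratio $0<m_2/m_S\leq0.29$ is realized in this
example.

Let us draw the physical consequences. By (a), the configuration $\phi=\mu$, $H=0$,
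$S_\mu=0$ solves Eq.~(\ref{vac}), and we write $\mu=\langle\phi\rangle$. No
Lorentz-violating value of $S_\mu$ is needed, because the classical constraint
$\tilde R=6\lambda\phi^2$ is satisfied by flat space at $\lambda=0$. In terms of the
metric $(\phi^2/\langle\phi\rangle^2)g_{\mu\nu}$, Eq.~(\ref{Leff}) contains the
Einstein-Hilbert term with $M_{Pl}^2=\langle\phi\rangle^2/6$ and the potential
\begin{equation}
U=9M_{Pl}^4\,\lambda(\tau)
=\frac{9M_{Pl}^4f_0^6\dot B(0)}{2(16\pi^2)^2}\log^2\frac\phi{\langle\phi\rangle}+\cdots .
\end{equation}
Both $U$ and $V=\lambda\phi^4/4$ vanish at the vacuum and are positive at all other
values of $\phi$ covered by the trajectory. As usual for a flat vacuum, the curvature
of the potential is a two-loop leading logarithm \cite{FKV}, and so it is fixed by
the one-loop RG equations. The squared masses are positive,
\begin{equation}
m_S^2=6f_0^2M_{Pl}^2,\qquad m_2^2=\frac{r_0}{12}m_S^2,\qquad
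m_F^2=\frac{z_0}2m_S^2,
\end{equation}
and obey $5m_2^4+3m_S^4=8Nm_F^4$. Below these masses the Weyl gauge field, the
spin-2 ghost and the spinors decouple.

By (b), all couplings at and above $\langle\phi\rangle$ are bounded by $f_0^2$ times
a constant independent of $f_0$. For small $f_0$ they are therefore weak from the
vacuum scale up to infinite energy. They become strong only at values of $\phi$
exponentially smaller than $\langle\phi\rangle$, about which we make no claim.

The dimensional transmutation can be displayed explicitly. Define the RG-invariant
scale $\Lambda_W$ by $f^2(\mu)=16\pi^2/[c\log(\mu/\Lambda_W)]$. Then
\begin{equation}
M_{Pl}=\frac{\Lambda_W}{\sqrt6}\exp\frac{16\pi^2}{cf_0^2},
\end{equation}
where $f_0$ is the value of $f$ at the unique zero of $B$ on the trajectory. For
instance, when $r=r_*$, Eq.~(\ref{flow}) shows that $I=(1/z_*-1/z)f^{-2p}$ with
$p=(n+2)z_*/c$ is an RG invariant, and $f_0^{2p}=(1/z_*-1/z_0)/I$.

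Finally, only one tuning has been made, namely that $\lambda$ vanishes at the zero
of $B$. At the flat vacuum the $\tau$-derivative of $\lambda'-24a\lambda^2$ is
$\lambda''(0)>0$. By the implicit function theorem, Eq.~(\ref{vac}) retains a
solution under any small change of the four couplings. Asymptotic freedom is retained
as well, since the basin of an attractive fixed point is open. In particular,
replacing $\lambda(0)=0$ by $\lambda(0)=\delta$ gives the cosmological constant
$3H^2=9M_{Pl}^2[\delta+O(\delta^2)]$, which can be positive and as small as desired.

\section{Conclusions}

We have obtained the gauge-independent condition (\ref{sum}) for the radiative
generation of the Planck scale in the Weyl geometry. In the pure theory it excludes
a flat vacuum. With five or more second-order Dirac fields it admits a flat vacuum,
which is the absolute minimum of the leading-logarithmic potential and lies on an
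asymptotically free trajectory. The mechanism proposed in Ref.~\cite{Oda} can thus be
realized with a Lorentz-invariant solution of the field equations and without an
ultraviolet Landau pole at one loop.

Three problems remain. First, the cosmological constant is tuned and not explained.
Second, the spinors add massive ghosts to the one already present in quadratic
gravity. Ref.~\cite{BCPZ} shows that ordinary matter cannot replace them, and we have
not addressed unitarity.

The third problem is the conformal anomaly. A potential which selects
$\langle\phi\rangle$ must break the Weyl symmetry. With a Weyl-invariant subtraction
\cite{Gh2}, $\langle\phi\rangle$ would remain a gauge choice. In the prescription used
here and in Ref.~\cite{Oda}, the mode $\log\phi$ acquires a potential but has no
classical kinetic term in the Einstein frame. Its kinetic term depends on finite
Weyl-violating counterterms. For example, $\epsilon\phi^2R/12$ supplies
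$-\frac\epsilon2(\partial\phi)^2$, which has the normal sign for $\epsilon>0$. A
counterterm of one-loop size does not affect our leading-logarithmic results, but it
means that the mass of this mode is not predicted. Weyl-violating divergences are also
expected at higher loops \cite{SS2}, and their effect on asymptotic freedom is left
for future work.

\appendix

\section{One-loop determinants on the four-sphere}

For $\lambda>0$, the Euclidean action of (\ref{L}) is stationary on the sphere with
$H^2=\lambda\phi^2/2$. The rescaling $(\phi,H)\to e^\sigma(\phi,H)$ preserves both this
relation and the classical action. By dimensional analysis, it changes the one-loop
action by $\zeta\sigma$, where $\zeta$ is the power of $\mu$ in the one-loop partition
function. The vacuum condition is thus $\zeta=0$.

We take the gauge in which $\phi$ is constant. The fluctuations of the metric, of
$S_\mu$ and of the spinors then decouple. The $C^2$ term affects only the transverse
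traceless fluctuation $h^{TT}_{\mu\nu}$ \cite{FT}, whose full quadratic Lagrangian is
\begin{equation}
\frac1{4\xi^2}h^{TT\mu\nu}(-\nabla^2+2H^2)(-\nabla^2+4H^2+m_2^2)h^{TT}_{\mu\nu}.
\end{equation}
The first factor combines with the other metric modes and the diffeomorphism ghosts
into the partition function of Einstein gravity. This contributes
$\zeta_E=-\frac{571}{45}$ \cite{CD}. The remaining factors are
\begin{equation}
{\det}_{TT}^{-1/2}(-\nabla^2+4H^2+m_2^2)\;
{\det}_T^{-1/2}(-\nabla^2+3H^2+m_S^2)\;{\det}^N(-\Dsl^2+m_F^2),
\end{equation}
where $T$ denotes transverse vectors. With $\hat m=m/H$, the eigenvalues are
$H^2(x^2+\nu^2)$ with the following data:
\begin{center}
\begin{tabular}{c|c|c|c}
spin & $x$ & multiplicity & $\nu^2$\\ \hline
$2$ & $\frac72,\frac92,\dots$ & $\frac53x(x^2-\frac{25}4)$ & $\hat m_2^2-\frac14$\\[1mm]
$1$ & $\frac52,\frac72,\dots$ & $x(x^2-\frac94)$ & $\hat m_S^2-\frac14$\\[1mm]
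$\frac12$ & $2,3,\dots$ & $\frac43x(x^2-1)$ & $\hat m_F^2$
\end{tabular}
\end{center}
For a local massive field, the two bosonic sums must be extended down to $x=\frac12$
\cite{Law}. This adds the constants $-15$ and $-1$, which account for the conformal
Killing vectors and the constant scalar mode.

Expanding in $\nu^2/x^2$ and continuing to $t=0$, one finds
\begin{equation}
\sum_{x=x_0,x_0+1,\dots}\frac{x(x^2-k)}{(x^2+\nu^2)^t}\bigg|_{t=0}
=\zeta_H(-3,x_0)-k\,\zeta_H(-1,x_0)+\frac{k\nu^2}2+\frac{\nu^4}4,
\end{equation}
where $\zeta_H$ is the Hurwitz function. The values needed are
$\zeta_H(-3,\frac12)=-\frac7{960}$, $\zeta_H(-1,\frac12)=\frac1{24}$ and
$\zeta_H(-3,2)-\zeta_H(-1,2)=\frac{11}{120}$. The spinor sum enters with the factor
$-2N$. Hence
\begin{align}
\zeta_2&=-\frac{31}{18}+5\hat m_2^2+\frac5{12}\hat m_2^4,\qquad
\zeta_S=-\frac{11}{30}+\hat m_S^2+\frac14\hat m_S^4,\nonumber\\
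\zeta_F&=-N\left(\frac{11}{45}+\frac43\hat m_F^2+\frac23\hat m_F^4\right).
\end{align}
Since $\frac{571}{45}+\frac{31}{18}+\frac{11}{30}=\frac{133}9$, the equation
$12H^4(\zeta_E+\zeta_2+\zeta_S+\zeta_F)=0$ is exactly the sum rule (\ref{sum}).
Equivalently, $\zeta=\lambda'/(6\lambda^2)-4a$. This confirms every term of the vacuum
equation without the use of the doublet form (\ref{L2}).

\section{The number of spinors}

We prove statement (c) of Section 5. First let $N\geq5$, so that $n\geq20$. At
$r_0=r_*$ the conditions (\ref{cond}) read
\begin{equation}
G_*>0,\qquad0<80B_*<G_*^2 .
\label{star}
\end{equation}
The inequalities are strict, so by continuity it suffices to satisfy (\ref{star}) for
one $s$ in $(0,1)$.

At $s=0$ we have $z_*<1/(n+2)$, and so $B_*>0$. At $s=1$,
\begin{equation}
r_*=\frac{n+2}{3b}<\frac{20}3,\qquad z_*=\frac13+\frac3{n+2}+\frac5{4b}.
\label{s1}
\end{equation}
This gives $B_*<-0.16$ for $n=20$ and $B_*<-0.8$ for $n=24$. For $n\geq28$ we use
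$r_*^2<\frac{20}3r_*$ and $z_*^2>\frac19+\frac2{n+2}+\frac5{6b}$ to obtain
\begin{equation}
B_*<6-\frac n9-\frac{2n}{n+2}-\frac{110n-50}{162b}.
\end{equation}
The right-hand side decreases with $n$ and is below $-0.2$ at $n=28$. Hence $B_*$ has
a smallest zero $s_1$ in $(0,1)$. If $G_*>0$ at $s_1$, then (\ref{star}) holds for $s$
slightly below $s_1$.

To show that $G_*>0$ there, insert $3s=(9c-6)/n$ in the definition of $z_*$. This gives
\begin{equation}
c+5r_*=\rho\left[(n+2)z_*+\frac6n\right],\qquad
\rho=\frac{1+\frac5b}{1+\frac9n+\frac{15}{4b}}\leq\frac{78n}{73n+522}.
\end{equation}
The bound holds because $\rho$ increases with $1/b$ and $b\geq\frac{29}2$. At $s_1$ we
have $z_*>\sqrt{6/n}$, and therefore
\begin{equation}
G_*>\frac{68n+888}{73n+522}\left[\sqrt{6n}-\frac{876n+6732}{68n+888}\right].
\end{equation}
The fraction in the bracket is less than $10.8$ for $n=20$, less than $11.1$ for
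$n=24$, and less than $12.9$ for all $n$. On the other hand, $\sqrt{6n}$ exceeds $10.9$
for $n=20$, equals $12$ for $n=24$, and exceeds $12.9$ for $n\geq28$. Thus $G_*>0$, as
required.

Now let $N\leq4$, with any $s\leq1$. Asymptotic freedom of $f$ requires $c>0$, and we
also have $c\leq6$. By Eq.~(\ref{flow}), $r\to r_*$ and $z\to z_\infty$, where either
$z_\infty=0$ or $z_\infty=z_*>0$. For $N=0$ we set $z=0$. We claim that
\begin{equation}
\Delta\equiv G(r_*,z_\infty)^2-80(6-nz_\infty^2)<0 .
\end{equation}
If $z_\infty=0$, then $|G|=12+c+5c/b<20.3$ and $\Delta<0$. If $z_\infty=z_*$, both
$z_*$ and $G_*$ are affine functions of $s$, so $\Delta$ is convex in $s$. It is then
enough to check the two ends of the interval on which $z_*\geq0$ and $s\leq1$. At the
lower end $z_*=0$ and $0<c\leq6$, which is the case just treated. At $s=1$,
Eq.~(\ref{s1}) gives $\Delta<-150$, $-120$, $-80$ and $-36$ for $n=4$, $8$, $12$ and
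$16$, respectively.

The limiting polynomial $20\ell^2-G\ell+B$ therefore has no real zero. For large $\eta$
we have $\dot\ell\geq K(1+\ell^2)$ with a constant $K>0$. Hence $\lambda$ reaches
$+\infty$ at a finite scale, whatever its initial value.

\begin{thebibliography}{99}

\bibitem{CW} S. Coleman and E. Weinberg, Phys. Rev. D {\bf 7} (1973) 1888.

\bibitem{Weyl} H. Weyl, Sitzungsber. Preuss. Akad. Wiss. Berlin (1918) 465.

\bibitem{Gh1} D. M. Ghilencea, ``Spontaneous breaking of Weyl quadratic gravity to
Einstein action and Higgs potential'', arXiv:1812.08613.

\bibitem{Oda} I. Oda, ``Planck scale from broken local conformal invariance in Weyl
geometry'', arXiv:1909.09889.

\bibitem{Ohanian} H. C. Ohanian, ``Weyl gauge-vector and complex dilaton scalar for
conformal symmetry and its breaking'', arXiv:1502.00020.

\bibitem{BCPZ} D. Buccio, F. Chicconi, L. Parente and O. Zanusso, ``The running of Weyl
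gauged gravity: asymptotic freedom, its obstruction, and a way out'', arXiv:2610.40769.

\bibitem{SS1} A. Salvio and A. Strumia, ``Agravity'', JHEP {\bf 06} (2014) 080,
arXiv:1403.4226.

\bibitem{Salvio} A. Salvio, ``Dimensional transmutation in gravity and cosmology'',
arXiv:2012.11608.

\bibitem{EJ1} M. B. Einhorn and D. R. T. Jones, ``Naturalness and dimensional
transmutation in classically scale-invariant gravity'', JHEP {\bf 03} (2015) 047,
arXiv:1410.8513.

\bibitem{EJ2} M. B. Einhorn and D. R. T. Jones, ``Induced gravity II: grand
unification'', arXiv:1602.06290.

\bibitem{SS2} A. Salvio and A. Strumia, ``Agravity up to infinite energy'',
Eur. Phys. J. C {\bf 78} (2018) 124, arXiv:1705.03896.

\bibitem{Stelle} K. S. Stelle, Phys. Rev. D {\bf 16} (1977) 953.

\bibitem{MV} M. E. Machacek and M. T. Vaughn, Nucl. Phys. B {\bf 222} (1983) 83;
{\bf 236} (1984) 221; {\bf 249} (1985) 70.

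\bibitem{FT} E. S. Fradkin and A. A. Tseytlin, ``Conformal supergravity'',
Phys. Rept. {\bf 119} (1985) 233.

\bibitem{FKV} R. Foot, A. Kobakhidze and R. R. Volkas, ``Cosmological constant in
scale-invariant theories'', arXiv:1012.4848.

\bibitem{Gh2} D. M. Ghilencea, ``Weyl conformal geometry vs Weyl anomaly'',
arXiv:2309.11372.

\bibitem{CD} S. M. Christensen and M. J. Duff, Nucl. Phys. B {\bf 170} (1980) 480.

\bibitem{Law} Y. T. A. Law, ``A compendium of sphere path integrals'',
arXiv:2012.06345.

\end{thebibliography}
\end{document}
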